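\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
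\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{section}

\begin{document}

\title{Singularities of secant varieties of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chou and Song proved that the secant variety $\Sigma(X,L)$ of a smooth variety $X$ is Du Bois when $L$ is sufficiently positive. We remove the smoothness hypothesis and give a necessary and sufficient condition, local on $X$, for $\Sigma(X,L)$ to be Du Bois. For a local complete intersection of dimension $n\ge 2$, the condition is that $X\times X$, with the diagonal taken with coefficient $n-2$, is semi-log canonical. The secant variety is Du Bois for all Du Bois curves, all Du Bois local complete intersection surfaces, all Gorenstein terminal threefolds, and all varieties with hypersurface singularities of minimal exponent at least $2$. It need not be Du Bois when $X$ is. We also characterize when $\Sigma(X,L)$ is normal and when it has rational singularities.
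\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n\ge 1$, embedded by the complete linear system of a very ample line bundle $L$. We take $X$ to be reduced, connected and of pure dimension, but it may be singular or reducible. The secant variety $\Sigma(X,L)$ is the closure of the union of the lines joining two distinct points of $X$.

Suppose first that $X$ is smooth. Let $L=\omega_X\otimes A^m\otimes B$ with $A$ very ample, $B$ nef and $m\ge 2n+2$ if $n\ge 2$, and let $\deg L\ge 2g+3$ if $X$ is a curve of genus $g$. Then $\Sigma(X,L)$ is normal by Ullery \cite{Ull}, and Du Bois by the main theorem of Chou and Song \cite[Theorem 1.2]{CS}. This has since been extended to higher secant varieties \cite{ENP, CLPS} and to the higher Du Bois complexes \cite{ORS, CDOR}. Choi and Park \cite{CP} recently obtained projective normality in the same range $m\ge 2n+2$. In all of these works $X$ is smooth. For singular $X$ the equations of secant varieties have been studied, for instance in \cite{BGL}, but we know of no general result on their singularities.

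In this paper we determine exactly for which $X$ the theorem of Chou and Song holds. The positivity we need is the following.

\begin{assumption}\label{assumption}
One of the following holds, where $A$ denotes a very ample line bundle.
\begin{enumerate}
\item[(a)] $X$ is arbitrary and $L$ is sufficiently ample, that is, $L\otimes L_0^{-1}$ is nef for a suitable line bundle $L_0$ depending only on $X$.
\item[(b)] $X$ is arbitrary and $L=A^m$ with $m\ge r+2$, where $r\ge 1$ is such that $H^i(X,A^{r-i})=0$ for all $i>0$.
\item[(c)] $n\ge 2$, $X$ is Gorenstein with at most isolated Du Bois singularities, $L=\omega_X\otimes A^m\otimes B$ with $B$ nef and $m\ge n+3$, and $(X,L)\ne(\PP^n,\cO(2))$.
\item[(d)] $X$ is a smooth curve of genus $g$ and $\deg L\ge 2g+3$.
\end{enumerate}
\end{assumption}

The answer is given by a cone which depends only on the local structure of $X$. Let $X^{(2)}$ be the symmetric square and $\fa$ the $\cO_{X^{(2)}}$-module of antisymmetric functions on $X\times X$. Let $\fa^k$ be the module generated by products of $k$ such functions, and put
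\[
T(X)=\Spec_{X^{(2)}}\bigoplus_{k\ge 0}\fa^k .
\]
The $\Proj$ of this algebra is the main component of the Hilbert scheme of two points, as in the constructions of Haiman \cite{Hai} and Ekedahl--Skjelnes \cite{ES}.

\begin{theorem}[= Theorem \ref{thm:DB}]\label{intro:DB}
Under Assumption \ref{assumption}, $\Sigma(X,L)$ has Du Bois singularities if and only if $T(X)$ does. In this case $X$ is Du Bois.
\end{theorem}

For smooth $X$ the cone $T(X)$ has rational singularities. So Theorem \ref{intro:DB} contains the theorem of Chou and Song, with $2n+2$ lowered to $n+3$. For local complete intersections (lci) the criterion becomes numerical. Let $\cI$ be the ideal of the diagonal of $X\times X$.

\begin{theorem}[cf.\ Theorem \ref{thm:lci}]\label{intro:lci}
Under Assumption \ref{assumption}, suppose that $X$ is lci. Then $\Sigma(X,L)$ has Du Bois singularities if and only if the pair $\bigl(X\times X,\ \cI^{\max\{n-2,0\}}\bigr)$ is semi-log canonical.
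\end{theorem}

One would like the Du Bois property to pass from $X$ to $\Sigma(X,L)$ with no further hypothesis. The next theorem shows how far this is true.

\begin{theorem}[cf.\ Section \ref{sec:examples}]\label{intro:classes}
Under Assumption \ref{assumption}, $\Sigma(X,L)$ has Du Bois singularities in each of the following cases:
\begin{enumerate}
\item $X$ is a Du Bois curve;
\item $X$ is a Du Bois lci surface;
\item $X$ is a threefold with compound Du Val singularities, for example a Gorenstein terminal threefold;
\item $X$ has hypersurface singularities of minimal exponent at least $2$.
\end{enumerate}
One cannot replace ``lci'' by ``normal'' in $(2)$, nor ``compound Du Val'' by ``canonical hypersurface'' in $(3)$, nor $2$ by a smaller constant in $(4)$.
\end{theorem}

For example, let $X$ be the cone of dimension $n\ge 2$ over a smooth hypersurface of degree $d$. Then $X$ is Du Bois exactly when $d\le n+1$, whereas $\Sigma(X,L)$ is Du Bois exactly when $2d\le n+4$.

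The same method extends Ullery's theorem and the rationality criterion of \cite{CS}.

\begin{theorem}[= Theorem \ref{thm:rational}]
Under Assumption \ref{assumption}, $\Sigma(X,L)$ is normal if and only if $T(X)$ is normal. It has rational singularities if and only if $T(X)$ has rational singularities and $H^i(X,\cO_X)=0$ for all $i>0$.
\end{theorem}

From \cite{Ull, CS} we take the strategy of applying the theorem on formal functions along $X$, and then the criterion of Koll\'ar and Kov\'acs. Those papers work on the secant bundle over the Hilbert scheme. We work instead on its image in $X^{(2)}\times\Sigma(X,L)$. For every $X$, this image is locally isomorphic to $T(X)$, its exceptional locus is $X\times X$, and its normal cone there is given by the even powers of $\cI$.

We do not claim that the bounds in Assumption \ref{assumption} are optimal. For Gorenstein varieties with non-isolated singularities, we obtain an adjoint bound depending only on $n$ just for the seminormalization of $\Sigma(X,L)$ (Remark \ref{rem:seminormal}). We also leave open the following instance of the criterion.

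\begin{question}
Is $T(X)$ Du Bois when $X$ is a surface with quotient singularities?
\end{question}

\section{Notation and preliminaries}

\subsection{Geometry of secant varieties}\label{sec:geometry}
We write $\Sigma=\Sigma(X,L)$, and $\PP$ for the space of one-dimensional quotients of $H^0(X,L)$. The projections of $X\times X$ are $p_1,p_2$ and the diagonal is $\Delta$. Recall that $L$ is \emph{$3$-very ample} if $H^0(L)\to H^0(L|_\xi)$ is onto for all subschemes $\xi$ of length at most $4$.

Let $U=\Spec R$ be an affine open subset of $X$. Then $R\otimes R=\fa^0\oplus\fa$, where $\fa^0$ is the ring of symmetric functions. The ideal $I$ of the diagonal is generated by $\fa$. Hence $\fa^{k+2}\subset\fa^k$ and $I^k=\fa^k\oplus\fa^{k+1}$. It follows that the coordinate ring of $T(U)$ is the invariant ring of a Rees algebra:
\begin{equation}\label{eq:rees}
\bigoplus_{k\ge0}\fa^ku^k=\Bigl(\bigoplus_{k\ge 0}I^ku^k\Bigr)^{\tau},\qquad \tau(x,y,u)=(y,x,-u).
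\end{equation}
Away from the diagonal, $T(X)$ is a line bundle over $(X\times X\setminus\Delta)/S_2$. Near the diagonal, its formation commutes with \'etale base change on $X$. If $X$ is smooth, the spectrum of the Rees algebra is \'etale locally the product of $\Aff^n$ and the cone over the Segre variety $\PP^1\times\PP^{n-1}$. In that case $T(X)$ has rational singularities.

For the rest of this subsection $L$ is $3$-very ample. Let $\Sigma'\subset X^{(2)}\times\PP$ be the reduced closure of
\[
\{(x+y,z)\mid x\ne y,\ z\in\langle x,y\rangle\},
\]
and let $t:\Sigma'\to\Sigma$ be the second projection. Define $\iota:X\times X\to\Sigma'$ by $\iota(x,y)=(x+y,x)$, so that $t\circ\iota=p_1$. Let $\Phi$ be the image of $\iota$.

\begin{lemma}\label{lem:chart}
Let $s\in H^0(L)$ and $U=\{s\neq0\}\subset X$. The open subset of $\Sigma'$ where $s$ vanishes at none of $x,y,z$ is isomorphic to $T(U)$, and on it $\iota$ is given by $u\mapsto 1$. In particular $\iota$ is a closed embedding, and $\Sigma'$ and $T(X)$ are covered by isomorphic open sets.
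\end{lemma}

\begin{proof}
Write $U=\Spec R$ and let $\PP_s$ be the affine space $\{s\ne0\}$. The open set in question is the quotient by $S_2$ of the closure of the image of
\[
U\times U\times\Aff^1\to U\times U\times\PP_s,\qquad (x,y,u)\mapsto\Bigl(x,\,y,\,\frac{1+u}2x+\frac{1-u}2y\Bigr).
\]
The coordinate ring of this closure is the subring of $(R\otimes R)[u]$ generated over $R\otimes R$ by the elements $u(f(x)-f(y))$, with $f$ affine linear. The differences $f(x)-f(y)$ generate $I$, so this is the Rees algebra of $I$. The group $S_2$ acts on it through $\tau$, and we conclude by \eqref{eq:rees}.
\end{proof}

For smooth $X$ the next lemma goes back to \cite{Ber, Ver}. The tangent space argument is a simple case of the one behind the embedding theorem of \cite{CLPS}.

\begin{lemma}\label{lem:iso}
We have $t^{-1}(X)=\Phi$ as sets, and $t:\Sigma'\setminus\Phi\to\Sigma\setminus X$ is an isomorphism.
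\end{lemma}

\begin{proof}
Let $X^{[2]}$ be the Hilbert scheme of two points and $\mathbb B\subset X^{[2]}\times\PP$ the family of lines $\langle\xi\rangle$. By $3$-very ampleness, $\langle\xi\rangle$ meets $X$ only in points of $\xi$, and for $\xi\ne\eta$ the lines $\langle\xi\rangle$ and $\langle\eta\rangle$ can meet only on $X$. Thus the proper map $\mathbb B\to\PP$ is injective over $\PP\setminus X$.

We check that it is unramified at $(\xi,z)$ when $z\notin X$. Represent $z$ by a functional $\lambda$ on $H^0(L|_\xi)$. A tangent vector killed by the map is an element $\varphi\in\operatorname{Hom}(\cI_\xi,\cO_\xi)$ with $\lambda(\varphi(s))=0$ for all $s\in H^0(\cI_\xi\otimes L)$. The ideal $\ker\varphi$ has colength at most $4$, so the elements $\varphi(s)$ fill up $\operatorname{im}\varphi\otimes L$. If $\varphi\neq0$, the one-dimensional space $\ker\lambda$ is therefore a submodule of $L|_\xi$. This means $z\in\xi$, a contradiction.

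So $\mathbb B\to\PP$ is a closed embedding over $\PP\setminus X$. Let $\mathbb B_0$ be the reduced closure of the part of $\mathbb B$ lying over reduced $\xi$. The Hilbert--Chow morphism gives surjections $\mathbb B_0\to\Sigma'\to\Sigma$, whence $t^{-1}(X)=\Phi$. Over $\Sigma\setminus X$ the composite is an isomorphism. There the first map is a surjective closed embedding into a reduced scheme, so it is an isomorphism, and so is $t$.
\end{proof}

\begin{lemma}\label{lem:cone}
There is an isomorphism of graded algebras on $\Phi=X\times X$
\[
\bigoplus_{j\ge0}\cI_\Phi^j/\cI_\Phi^{j+1}\simeq\bigoplus_{j\ge 0}\cI^{2j}\otimes(L^{-j}\boxtimes L^j).
\]
Moreover, the pull-back map $\cI_{X/\Sigma}\to t_*(\cI_\Phi/\cI_\Phi^2)$ is surjective.
\end{lemma}

\begin{proof}
We first work in a chart of Lemma \ref{lem:chart}. For $j\ge 0$ let $N_j=\bigoplus_k\fa^{2j+k}u^k$, the ideal generated by $\fa^{2j}u^0$. We claim that
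\begin{equation}\label{eq:eval}
0\to(1-u^2)N_{j+1}\to N_j\xrightarrow{\ u\mapsto1\ }I^{2j}\to0
\end{equation}
is exact. The image of $N_j$ is $\fa^{2j}\oplus\fa^{2j+1}=I^{2j}$, and $(1-u^2)N_{j+1}$ lies in the kernel. Conversely, let $g=\sum c_ku^k$ be in the kernel. Separating symmetric and antisymmetric parts, we see that the $c_k$ with $k$ even sum to zero, as do those with $k$ odd. Thus $g=\sum c_k(u^k-u^{\epsilon_k})$, where $\epsilon_k\in\{0,1\}$ is the parity of $k$. The quotient $(u^k-u^{\epsilon_k})/(u^2-1)$ is a sum of monomials $u^l$ with $l\le k-2$ and $l\equiv k \bmod 2$. For these $l$ we have $c_k\in\fa^{2j+k}\subset\fa^{2j+2+l}$. This proves the claim.

Taking $j=0$ gives $\cI_\Phi=(1-u^2)N_1$, and hence $\cI_\Phi^j=(1-u^2)^jN_j$.

To globalize, consider the total space of the line bundle on $X\times X$ with fibers $\operatorname{Hom}(L_x^\vee,L_y^\vee)$. Near the zero section it maps to $\Sigma'$ by
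\[
(x,y,\beta)\mapsto\bigl(x+y,\,[\hat x+\beta(\hat x)]\bigr),\qquad 0\ne\hat x\in L_x^\vee\subset H^0(L)^\vee .
\]
On the zero section this map is $\iota$. Pull-back therefore gives a homomorphism of graded algebras $\bigoplus\cI_\Phi^j/\cI_\Phi^{j+1}\to\bigoplus L^{-j}\boxtimes L^j$. In a chart we have $z=(x+\beta y)/(1+\beta)$ and $1-u^2=4\beta/(1+\beta)^2$. By \eqref{eq:eval}, the homomorphism is injective and has the asserted image.

For the last statement, the Euler sequence gives $p_{1*}(\cI\otimes(L^{-1}\boxtimes L))=\Omega_\PP|_X$. Since $\cI/\cI^2=\Omega_X$, we get
\[
t_*(\cI_\Phi/\cI_\Phi^2)=\ker(\Omega_\PP|_X\to\Omega_X).
\]
A local function $g$ on $\PP$ vanishing on $X$ pulls back to $\beta\,dg_x(y-x)$ modulo $\beta^2$, so its image is $dg$. These elements generate the kernel, by the conormal sequence.
\end{proof}

\subsection{Du Bois singularities}
All schemes in this subsection are reduced and of finite type over $\CC$. For a closed subscheme $W\subset Z$, the graded pieces of the Du Bois complexes form triangles
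\[
\DB^p_{Z,W}\to\DB^p_Z\to\DB^p_W\xrightarrow{+1}.
\]
The scheme $Z$ is \emph{Du Bois} (DB) if $\cO_Z\to\DB^0_Z$ is a quasi-isomorphism. If $Z$ and $W$ are DB, then $\cI_{W/Z}\simeq\DB^0_{Z,W}$. Let $f:Z'\to Z$ be proper and an isomorphism over $Z\setminus W$, and let $W'=f^{-1}(W)$. Then
\begin{equation}\label{eq:excision}
\DB^p_{Z,W}\simeq Rf_*\DB^p_{Z',W'}.
\end{equation}
If $Z'$ is smooth and $W'$ is a simple normal crossing divisor, then $\DB^p_{Z',W'}=\Omega^p_{Z'}(\log W')(-W')$. See \cite[Chapter 6]{Kol} and \cite[Chapter 7]{PS}.

Suppose $Z$ is Gorenstein. For a prime divisor $G$ over an irreducible component of $Z$, put $a_Z(G)=1+\ord_G\theta$. Here $\theta$ generates $\omega_Z$ at the center of $G$ and is viewed as a rational form. For an ideal $\mathfrak b$ and $c\ge0$, the pair $(Z,\mathfrak b^c)$ is \emph{semi-log canonical} (slc) if $a_Z(G)\ge c\ord_G\mathfrak b$ for all $G$. It is \emph{klt} if all these inequalities are strict. For normal $Z$, slc means log canonical (lc).

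We use the following known facts.
\begin{enumerate}
\item[(D1)] Being DB is local in the smooth topology. Rational singularities are DB, and DB schemes are seminormal. Products of DB schemes are DB \cite{Doh}. A finitely generated subalgebra which is a direct summand of a DB algebra is DB \cite{Kov, GM}; in particular, finite quotients of DB schemes are DB.
\item[(D2)] Let $f:Z'\to Z$ be proper, $W\subset Z$ closed and $W'=f^{-1}(W)$. If $Z'$, $W'$ and $W$ are DB and $\cI_{W/Z}\to Rf_*\cI_{W'/Z'}$ has a left inverse, then $Z$ is DB \cite[Theorem 1.6]{KK}.
\item[(D3)] A union of lc centers of an lc pair is DB \cite[Theorem 1.4]{KK}. If a Cartier divisor on $Z$ is DB, then $Z$ is DB near it \cite{KS}.
\item[(D4)] A Gorenstein scheme is DB if and only if it is slc \cite{Kov, Doh, KSS}. It has rational singularities if and only if it is klt \cite[Corollary 5.24]{KM}.
\item[(D5)] An lci subscheme $Z$ of codimension $c$ in a smooth variety $M$ is DB if and only if $(M,\cI_{Z/M}^c)$ is lc \cite{MP, CDMO}.
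\end{enumerate}

\section{Du Bois property}

In this section we prove Theorem \ref{intro:DB}. Assumption \ref{assumption} enters only through three properties:
\begin{enumerate}
\item[(P1)] $L$ is $3$-very ample;
\item[(P2)] $R^ip_{1*}(\cI^{2j}\otimes p_2^*L^j)=0$ for all $i,j\ge1$;
\item[(P3)] the $\cO_X$-algebra $\bigoplus_{j\ge0}p_{1*}(\cI^{2j}\otimes p_2^*L^j)$ is generated in degree one.
\end{enumerate}
We begin by verifying them. Regularity is always taken with respect to a very ample line bundle $A$.

\begin{lemma}\label{lem:truncate}
Let $F$ be a $0$-regular line bundle and $\mathcal W=p_{1*}(\cI\otimes p_2^*A)$. Then for every $k\ge 1$ the multiplication map
\[
\Sym^k\mathcal W\otimes H^0(F)\to p_{1*}\bigl(\cI^k\otimes p_2^*(F\otimes A^k)\bigr)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_e$ be a basis of $H^0(A)$. By regularity, the $\CC[x_0,\dots,x_e]$-module $\bigoplus_{k\ge0}H^0(F\otimes A^k)$ has $h=h^0(F)$ generators in degree $0$, and its relations are generated by vectors $g_l$ of linear forms \cite[\S1.8]{Laz}.

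We work over $U=\{x_0\ne0\}=\Spec R$. Let $a_i\in R$ be the function $x_i/x_0$ on the first factor, and put $y_i=x_i-a_ix_0$ for $1\le i\le e$. The $y_i$ are sections of $\mathcal W$, and they generate $\cI$ on $U\times U$.

Let $\sigma$ be a section of the target over $U$. Lift it to a vector $P\in R[x_0,y]^h$ of forms of degree $k$, and set $x_0=1$. The condition on $\sigma$ gives
\[
P\equiv\sum_l c_lg_l \mod (y)^kR[y]^h
\]
for some $c_l\in R[y]$. We may discard the terms of degree at least $k$ in each $c_l$. Then $P'=P-\sum c_lg_l$ has degree at most $k$ in $y$ and lies in $(y)^kR[y]^h$. Hence $P'$ is homogeneous of degree $k$ in $y$. Homogenizing the equality to degree $k$ shows that $P'$ also lifts $\sigma$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $L=F\otimes A^2$, and consider the following conditions:
\begin{enumerate}
\item $F\otimes A^{-1}$ is globally generated;
\item $F^j$ is $0$-regular for all $j\ge1$;
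\item $\Sym^jH^0(F)\to H^0(F^j)$ is onto for all $j\ge1$.
\end{enumerate}
Then $(1)$ implies {\rm(P1)}, $(2)$ implies {\rm(P2)}, and $(2)$ and $(3)$ together imply {\rm(P3)}.
\end{lemma}

\begin{proof}
A subscheme of length at most $4$ of a projective space imposes independent conditions on cubics. Multiplying by a section of $F\otimes A^{-1}$ with no zero on the subscheme gives (P1).

Assume (2). Then $H^i(L^j)=0$ for $i>0$, and $F^j$ is globally generated. Since $L^j=F^j\otimes A^{2j}$, the map $H^0(L^j)\to L^j\otimes\cO_X/\mathfrak m_x^{2j}$ is onto for every $x$. The sheaf $\cO/\cI^{2j}$ is finite over $X$, so by Nakayama's lemma
\[
H^0(L^j)\otimes\cO_X\to p_{1*}(\cO/\cI^{2j}\otimes p_2^*L^j)
\]
is onto. Now (P2) follows from the long exact sequence of direct images.

By Lemma \ref{lem:truncate}, the degree $j$ part of the algebra in (P3) is $\mathcal W^{2j}\cdot H^0(F^j)$. Under (3) this equals $(\mathcal W^2\cdot H^0(F))^j$.
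\end{proof}

\begin{proposition}\label{prop:positivity}
Assumption \ref{assumption} implies {\rm(P1)}, {\rm(P2)} and {\rm(P3)}.
\end{proposition}

\begin{proof}
In cases (a)--(c) we check the conditions of Lemma \ref{lem:criterion} for $F=L\otimes A^{-2}$. Note that (3) follows from
\begin{equation}\label{eq:H1}
H^1\bigl(X\times X,\cI\otimes(F\boxtimes F^j)\bigr)=0\qquad\text{for all } j\ge1.
\end{equation}

(a) Fix $A$, and apply Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} on $X$ and on $X\times X$. It gives an $r$ such that, whenever $F\otimes A^{-r}$ is nef, the bundles $F\otimes A^{-1}$ and $F^j$ are $0$-regular and \eqref{eq:H1} holds. We take $L_0=A^{r+2}$.

(b) Here $F=A^{m-2}$, so (1) and (2) are clear. By regularity, the section module of $F$ with respect to $A$ is generated by $H^0(F)$, which gives (3).

(c) The variety $X$ is normal and lc, so Kodaira vanishing holds on it \cite{KSS}. Absorbing powers of $A$ into $B$, we may write $F=\omega_X\otimes A^{n+1}\otimes B$. Then $F$ is $0$-regular, hence nef. Each $F^j$ therefore has the same form, and (2) follows.

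If $B\not\simeq\cO_X$, then $H^n(\omega_X\otimes B)=H^0(B^{-1})^\vee=0$. So $F\otimes A^{-1}$ is $0$-regular and (1) holds. If $B\simeq\cO_X$, we argue as in \cite{CE}. Let $f:X\to\PP^n$ be a finite linear projection for the embedding by $A$. It is flat, and its degree is at least $2$ because $(X,L)\ne(\PP^n,\cO(2))$. Write
\[
f_*\omega_X=\mathcal Hom(f_*\cO_X,\omega_{\PP^n})=\omega_{\PP^n}\oplus\cE,
\]
where $\cE$ is the kernel of evaluation at $1$. Then $H^n(\cE)=0$, so $\cE(n)$ is $0$-regular and hence globally generated. On a fiber $\zeta$ of $f$, the bundle $\cE$ gives the hyperplane $1^\perp\subset\cO_\zeta^\vee$. This is not a submodule, since $\CC\cdot1$ is not an ideal, so it generates $\cO_\zeta^\vee$. Thus $f^*\cE\to\omega_X$ is onto, and (1) follows.

It remains to prove \eqref{eq:H1}. The sheaf $\cI\otimes(A\boxtimes A)$ is globally generated. Let $D_0,\dots,D_n$ be the divisors of general sections, and put $\Theta=\frac n{n+1}\sum D_i$. The pair $(X\times X,\Theta)$ is lc outside the finite set of singular points of $\Delta$, and $\Delta$ is an lc center. Moreover $F\boxtimes F^j-(K_{X\times X}+\Theta)$ is ample.

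We use the vanishing theorem of Ambro and Fujino (\cite[Theorem 4.4]{Amb}, \cite[Theorem 6.3.5]{Fuj}). It says that the union $W$ of the non-lc locus with any set of lc centers has a scheme structure, reduced outside the non-lc locus, such that $H^i(\cI_W\otimes N)=0$ for $i>0$ and every line bundle $N$ with $N-(K+\Theta)$ ample. Choosing the center $\Delta$, we obtain an ideal $\cI_W\subset\cI$ such that $\cI/\cI_W$ has finite support. This gives \eqref{eq:H1}.

(d) Property (P1) is clear. For $x\in X$ we have $\deg L(-2x)\ge2g+1$. So $L(-2x)$ is normally generated \cite{Mum}, and its positive powers have no $H^1$. Now (P2) and (P3) follow by base change.
\end{proof}

\begin{proposition}\label{prop:direct}
If {\rm(P1)} and {\rm(P2)} hold, then $R^it_*\cI_\Phi=0$ for $i>0$. If {\rm(P3)} holds as well, then $\cI_{X/\Sigma}\to Rt_*\cI_\Phi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
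We work over an affine open subset of $\Sigma$, and write $J=\cI_{X/\Sigma}$. By Lemma \ref{lem:cone} and (P2), the sheaves $\cI_\Phi^j/\cI_\Phi^{j+1}$ with $j\ge1$ have no higher direct images. The same then holds for $\cI_\Phi^j/\cI_\Phi^k$ with $k>j\ge1$. By Lemma \ref{lem:iso}, the powers of $\cI_\Phi$ and of $J\cO_{\Sigma'}$ are cofinal, and $R^it_*\cI_\Phi^j$ is supported on $X$ for $i>0$. The theorem on formal functions gives
\[
R^it_*\cI_\Phi^j=0\qquad\text{for all } i,j\ge1.
\]

Put $\cG_j=t_*\cI_\Phi^j$ and $\cB_j=t_*(\cI_\Phi^j/\cI_\Phi^{j+1})$. By the vanishing just proved, $\cG_j/\cG_{j+1}=\cB_j$ for $j\ge 1$. We have $J\subset\cG_1$, and $J\to\cB_1$ is onto by Lemma \ref{lem:cone}. By (P3), $J^j\to\cB_j$ is onto for all $j\ge 1$. Hence $\cG_1=J+\cG_j$ for all $j\ge 1$.

The module $\bigoplus_kt_*(J^k\cI_\Phi)$ is finitely generated over $\bigoplus_kJ^k$ \cite[3.3.2]{EGA}. So $t_*(J^k\cI_\Phi)\subset J\cG_1$ for $k\gg0$, and by cofinality $\cG_j\subset J\cG_1$ for $j\gg0$. Thus the coherent sheaf $\cG_1/J$, which is supported on $X$, equals its product with $J$. It vanishes by Nakayama's lemma.
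\end{proof}

The next lemma lets us pass from $\Sigma$ back to $\Sigma'$.

\begin{lemma}\label{lem:locus}
Let $L$ be $3$-very ample, and let $\mathcal P$ be one of the properties DB, normal, or rational singularities. If $\Sigma\setminus X$ has $\mathcal P$, then so do $X$ and $\Sigma'\setminus\iota(\Delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:iso}, $\Sigma'\setminus\Phi$ has $\mathcal P$. The part of $\Sigma'$ over $(X\times X\setminus\Delta)/S_2$ is a $\PP^1$-bundle, and $\Phi$ meets each fiber in two points. Since $\mathcal P$ is local in the smooth topology, it holds for $X\times X\setminus\Delta$ and for the whole bundle. The bundle contains $\Phi\setminus\iota(\Delta)$, so $\Sigma'\setminus\iota(\Delta)$ has $\mathcal P$. Looking at points $(x,y)$ with $y\neq x$ a smooth point, we see that $X$ has $\mathcal P$.
\end{proof}

\begin{theorem}\label{thm:DB}
Suppose {\rm(P1)--(P3)} hold, as they do under Assumption \ref{assumption}. Then $\Sigma$ is DB if and only if $T(X)$ is DB. In this case $X$ is DB.
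\end{theorem}

\begin{proof}
By Lemma \ref{lem:chart} we may replace $T(X)$ by $\Sigma'$. If $\Sigma$ or $\Sigma'$ is DB, then so is $\Sigma\setminus X$. Then $X$ is DB by Lemma \ref{lem:locus}, and so is $\Phi=X\times X$.

If $\Sigma'$ is DB, then $\Sigma$ is DB by Proposition \ref{prop:direct} and (D2).

Conversely, let $\Sigma$ be DB, and let $\cC$ be the cone of $\cI_\Phi\to\DB^0_{\Sigma',\Phi}$. By Lemma \ref{lem:locus}, its cohomology sheaves are supported on $\iota(\Delta)$. Consider
\[
\cI_{X/\Sigma}\to Rt_*\cI_\Phi\to Rt_*\DB^0_{\Sigma',\Phi}\simeq\DB^0_{\Sigma,X},
\]
where the last identification is \eqref{eq:excision}. The composite is a quasi-isomorphism because $\Sigma$ and $X$ are DB. The first map is one by Proposition \ref{prop:direct}. Hence $Rt_*\cC=0$. Since $t$ is finite on $\iota(\Delta)$, this forces $\cC=0$. As $\Phi$ is DB, it follows that $\Sigma'$ is DB.
\end{proof}

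\begin{remark}\label{rem:seminormal}
Let $X$ be Gorenstein, with singular locus of any dimension, and suppose that $T(X)$ is DB. Let $L=\omega_X\otimes A^m\otimes B$ with $B$ nef and $m\ge n+4$. Then $X$ is slc, so Kodaira vanishing \cite{KSS} and Lemma \ref{lem:criterion} give (P1) and (P2). By Proposition \ref{prop:direct}, the sequence $0\to t_*\cI_\Phi\to t_*\cO_{\Sigma'}\to\cO_X\to0$ is exact. Thus $\Spec t_*\cO_{\Sigma'}\to\Sigma$ is bijective, and its source is DB by (D2). So the seminormalization of $\Sigma$ is DB.
\end{remark}

\section{Local complete intersections}

In this section we turn the condition on $T(X)$ into a condition on discrepancies. Let $\pi:Y\to X\times X$ be the blow-up of $\cI$, with $\cI\cO_Y=\cO_Y(-E)$. Put
\[
h:H=\Proj\bigoplus_k\fa^k\to X^{(2)}.
\]
By \eqref{eq:rees}, $H=Y/S_2$. If $\rho:Y\to H$ is the quotient map, then $\cO_H(k)$ is the $\tau$-invariant part of $\rho_*\cO_Y(-kE)$.

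\subsection{The numerical criterion}

\begin{lemma}\label{lem:lci}
Let $X$ be lci and DB. Then:
\begin{enumerate}
\item $H=X^{[2]}$ is reduced and lci, and $\rho^*\omega_H=\pi^*\omega_{X\times X}((n-2)E)$ as sheaves of rational forms;
\item $Rh_*\cO_H(k)=\fa^k$ for all $k\ge0$;
\item if $X$ is locally the hypersurface $f=0$ in a smooth variety with \'etale coordinates $z_0,\dots,z_n$, then $E$ is locally the divisor $\sum v_i\,\partial f/\partial z_i=0$ in $X\times\PP^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the dimension of the space of tangent directions, as in the theory of jet schemes \cite{EM}. Let $Z$ be a component of the locus where $X$ has embedding dimension $n+c$, with $c\geq 1$. Near a general point of $Z$, embed $X$ in a smooth variety of dimension $n+c$. The $c$ equations of $X$ vanish doubly along $Z$. Blowing up $Z$ and using (D5), we get $n+c-\dim Z\ge2c$. Hence the nonreduced subschemes of length two supported on $Z$ form a family of dimension at most $(n-c)+(n+c-1)=2n-1$. The same bound holds over the smooth locus.

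All assertions are clear away from the diagonal. So we may assume that $X$ is cut out by $f_1,\dots,f_c$ in a smooth affine variety $M$ of dimension $n+c$. Let $\widetilde M$ be the blow-up of the diagonal of $M\times M$. We keep the letters $\pi$ and $E$ for this blow-up, and write $\rho$ for the flat double cover $\widetilde M\to M^{[2]}$.

(1) Let $\cO^{[2]}$ be the tautological bundle of rank two on the smooth variety $M^{[2]}$. The subscheme $X^{[2]}$ is the zero scheme of the section of $(\cO^{[2]})^{\oplus c}$ given by the $f_i$. By the dimension bound it is lci of pure dimension $2n$, and pairs of distinct points are dense in it. In particular it is reduced. The same holds for its preimage in $\widetilde M$, which is therefore $Y$. Thus $H=X^{[2]}$.

Evaluation at the two points gives a map $\rho^*\cO^{[2]}\to\cO^{\oplus2}$. It is an isomorphism off $E$, it sends the section defined by $f_i$ to $(f_i(x),f_i(y))$, and it identifies $\rho^*\det\cO^{[2]}$ with $\cO(-E)$. Also
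\[
\rho^*\omega_{M^{[2]}}=\omega_{\widetilde M}(-E)=\pi^*\omega_{M\times M}((n+c-2)E).
\]
Adjunction for $H\subset M^{[2]}$ and for $X\times X\subset M\times M$ now gives the formula. Off $E$ it is the pull-back of forms, so it is an equality of sheaves of rational forms.

(2), (3) The equations $f_i(x)=0$ cut out in $\widetilde M$ the blow-up $Y_1$ of $X\times M$ along the graph of $X\subset M$. Let $\mathscr J$ be the ideal of this graph, which is regularly embedded of codimension $n+c$. Then $\cO_{Y_1}(lE)$ has no higher direct images under $\pi$ for $l<n+c$, and $\pi_*\cO_{Y_1}(-kE)=\mathscr J^k$ for $k\ge 0$.

In the Cohen--Macaulay scheme $Y_1$, the subscheme $Y$ has codimension $c$. It is cut out by the $f_i(y)$, viewed as sections of $\cO_{Y_1}(-E)$. Restricting these sections to $E$ gives (3). We also get a Koszul resolution
\[
0\to\cO_{Y_1}((c-k)E)\to\cdots\to\cO_{Y_1}((1-k)E)^{\oplus c}\to\cO_{Y_1}(-kE)\to\cO_Y(-kE)\to0 .
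\]
For $k\ge0$ all terms of the resolution are $\pi$-acyclic. So $\cO_Y(-kE)$ is $\pi$-acyclic, and its direct image is the image of $\mathscr J^k$, namely $\cI^k$. Taking $\tau$-invariants gives (2).
\end{proof}

Together with Theorem \ref{thm:DB}, the following proves Theorem \ref{intro:lci}.

\begin{theorem}\label{thm:lci}
For an lci variety $X$ the following are equivalent:
\begin{enumerate}
\item $T(X)$ is DB;
\item $X$ and $H$ are DB;
\item $(X\times X,\cI^{\max\{n-2,0\}})$ is slc.
\end{enumerate}
The same holds with rational singularities in place of DB and klt in place of slc.
\end{theorem}

\begin{proof}
Looking away from the diagonal, we see that each condition forces $X$ to be DB, respectively to have rational singularities. We may therefore assume this. Then $X\times X$ is slc, respectively klt, and Lemma \ref{lem:lci} applies.

The complement of the zero section $X^{(2)}\subset T(X)$ is a $\mathbb G_m$-bundle over $H$, so (1) implies (2). Conversely, consider the proper birational map
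\[
g:\mathbb L=\Spec_H\bigoplus_{k\ge0}\cO_H(k)\to T(X).
\]
The preimage of $X^{(2)}$ is the zero section $H$ of the line bundle $\mathbb L$. By Lemma \ref{lem:lci}(2),
\[
Rg_*\cI_{H/\mathbb L}=\cI_{X^{(2)}/T(X)}\qquad\text{and}\qquad Rg_*\cO_{\mathbb L}=\cO_{T(X)}.
\]
Since $X^{(2)}$ is DB, the first equality and (D2) show that $T(X)$ is DB if $H$ is. The second shows that $T(X)$ has rational singularities if $H$ does.

Let $G$ be a divisor over $X\times X$. Its valuation restricts to $e\cdot\ord_{G'}$ for a divisor $G'$ over $H$ and an integer $e\ge1$, and every $G'$ arises in this way. The ramification formula and Lemma \ref{lem:lci}(1) give
\[
e\cdot a_H(G')=a_{X\times X}(G)-(n-2)\ord_G\cI .
\]
By (D4), conditions (2) and (3) are equivalent when $n\ge2$. When $n=1$, both hold under our standing assumption on $X$.
\end{proof}

\begin{remark}\label{rem:onlyif}
The ``only if'' part of Theorem \ref{intro:lci} holds for every $3$-very ample $L$. Indeed, suppose $\Sigma\setminus X$ is DB. Then $X$ is DB, so $X^{[2]}=H$. By the proof of Lemma \ref{lem:iso}, $\Sigma\setminus X$ is smooth and surjective over $H$. Hence $H$ is DB.
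\end{remark}

\subsection{Hypersurface singularities}
Let $X$ be a hypersurface in a smooth variety. Its minimal exponent is at least $2$ if and only if $X$ is \emph{$1$-Du Bois}, meaning that $\cO_X\simeq\DB^0_X$ and $\Omega_X\simeq\DB^1_X$ \cite{MOPW, JKSY}. In this case the singular locus has codimension at least $3$ in $X$ \cite{MOPW}; in particular $X$ is normal. Let $\Jac\subset\cO_X$ be the ideal generated by the partial derivatives of a local equation.

\begin{proposition}\label{prop:jac}
If $X$ is a $1$-Du Bois hypersurface, then $(X,\Jac)$ is lc.
\end{proposition}

\begin{proof}
We work locally, with $X$ given by $f=0$ and $\omega_X$ trivialized. Let $S$ be the singular locus and $j:U=X\setminus S\to X$ the inclusion. Choose a log resolution $\mu:X'\to X$ which is an isomorphism over $U$, with $D=\mu^{-1}(S)_{\rm red}$ and $\Jac\cdot\,\cO_{X'}=\cO_{X'}(-G)$. Put $\cM=\cO_{X'}(K_{X'/X}+D)$. We must show that the ideal
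\[
\mathfrak b=\mu_*\cM(-G)\subset j_*\cO_U=\cO_X
\]
is the unit ideal.

Apply $R\mathcal Hom(-,\omega_X)$ to the triangle
\[
R\mu_*\Omega^p_{X'}(\log D)(-D)\to\DB^p_X\to\DB^p_S\xrightarrow{+1}.
\]
The dual of the first term is $R\mu_*\Omega_{X'}^{n-p}(\log D)$. There is a hyperresolution $\varepsilon_q:S_q\to S$ with $\dim S_q\le\dim S-q$ \cite[Chapter 5]{PS}, and $\DB^p_S$ is an iterated extension of the complexes $R\varepsilon_{q*}\Omega^p_{S_q}[-q]$. By duality on the $S_q$, the dual of $\DB^p_S$ lies in degrees at least $n-\dim S\ge3$. Hence
\begin{equation}\label{eq:dual}
R\mathcal Hom(\DB^p_X,\omega_X)\to R\mu_*\Omega_{X'}^{n-p}(\log D)
\end{equation}
is an isomorphism on $\mathcal H^1$. For $p=0$ this gives $R^1\mu_*\cM=0$.

For $p=1$, the source of \eqref{eq:dual} is $R\mathcal Hom(\Omega_X,\omega_X)$. This is the complex
\[
\cC=\bigl[\cO_X^{n+1}\xrightarrow{df}\cO_X\bigr]
\]
in degrees $0$ and $1$. On $X'$ consider the similar complex $\cC'=\bigl[\cM^{\oplus(n+1)}\xrightarrow{df}\cM(-G)\bigr]$. The differential of $\mu$ maps $\Omega_{X'}^{n-1}(\log D)=T_{X'}(-\log D)\otimes\cM$ into the kernel of $df$. So we have morphisms
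\[
\cC\to R\mu_*\Omega_{X'}^{n-1}(\log D)\to R\mu_*\cC'\to Rj_*(\cC|_U),
\]
all of which are isomorphisms over $U$. By adjunction, the composite is the restriction map followed by an automorphism of $Rj_*(\cC|_U)$.

Since $X$ is Cohen--Macaulay and $S$ has codimension at least $3$, we have $R^1j_*\cO_U=0$. So the restriction map is an isomorphism on $\mathcal H^1$, both sides being $\cO_X/\Jac$. It follows that $R^1\mu_*\cC'\to\cO_X/\Jac$ is onto. Since $R^1\mu_*\cM=0$, the map $\mathfrak b\to R^1\mu_*\cC'$ is onto as well. Therefore $\mathfrak b+\Jac=\cO_X$. The ideal $\Jac$ vanishes along $S$, and $\mathfrak b$ is trivial off $S$. Thus $\mathfrak b=\cO_X$.
\end{proof}

\begin{corollary}\label{cor:hyp}
If $X$ has $1$-Du Bois hypersurface singularities, then $T(X)$ is DB.
\end{corollary}

\begin{proof}
Keep the notation of the previous proof. By Lemma \ref{lem:lci}(3), $E$ is a divisor in $X\times\PP^n$. Its pull-back to $X'\times\PP^n$ is the sum of $G\times\PP^n$ and a $\PP^{n-1}$-subbundle over $X'$. This subbundle has simple normal crossings with $D\times\PP^n$. So $(X\times\PP^n,E)$ is lc by Proposition \ref{prop:jac}.

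Thus $E$ is reduced, and it is DB by (D3). It is a Cartier divisor on $Y$, so $Y$ is DB near $E$, again by (D3). Also $Y\setminus E$ is open in $X\times X$. Hence $Y$ is DB, and so is $H=Y/S_2$. Now apply Theorem \ref{thm:lci}.
\end{proof}

\section{Du Bois and non Du Bois secant varieties}\label{sec:examples}

In this section we prove Theorem \ref{intro:classes}. Assumption \ref{assumption} is in force throughout.

\subsection{Examples of Du Bois secant varieties}

\begin{theorem}
In each of the cases $(1)$--$(4)$ of Theorem \ref{intro:classes}, $T(X)$ is DB, and hence so is $\Sigma$.
\end{theorem}

\begin{proof}
(1) A DB curve is seminormal, so it is \'etale locally a union of coordinate axes $\ell_1,\dots,\ell_r$ in $\Aff^r$. It suffices to treat this union. The ring $T=\bigoplus\fa^ku^k$ is $\mathbb N^r$-graded, with $x_i$ and $y_i$ of degree $e_i$ and $u$ of degree $0$. Only degrees with at most two nonzero entries occur. Sorting degrees by their supports, write
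\[
T=\CC\oplus\bigoplus_iT_i\oplus\bigoplus_{i<j}T_{ij}.
\]
We have $\CC\oplus T_i=\CC[x_i+y_i,\,x_iy_i,\,u(x_i-y_i)]$. So the ideal $\bigoplus T_{ij}$ defines a union $W$ of $r$ copies of $\Aff^3$, glued transversally at the origin.

Restriction to $\ell_i\times\ell_j$ gives a graded surjection $T\to\CC[x_i,y_j,ux_i,uy_j]$. The target is the ring of a quadric cone $C_{ij}$ of rank four, which has rational singularities. The surjection is injective on $T_{ij}$, because an element of $T_{ij}$ is $\tau$-invariant and vanishes on all components other than $\ell_i\times\ell_j$ and $\ell_j\times\ell_i$. It therefore identifies $T_{ij}$ with the ideal of the subscheme $W_{ij}\subset C_{ij}$ formed by the $(x_i,ux_i)$-plane and the $(y_j,uy_j)$-plane. These planes meet transversally at the origin.

Affine spaces glued transversally at a point are DB, by (D2) applied to the normalization. Hence $W$ and the $W_{ij}$ are DB. The finite map $\coprod C_{ij}\to\Spec T$ identifies the ideal of $W$ with that of $\coprod W_{ij}$. By (D2), $\Spec T$ is DB.

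(2) Here $X\times X$ is Gorenstein and DB, hence slc. Apply Theorem \ref{thm:lci}.

(3) Compound Du Val singularities are rational hypersurface singularities. By Theorem \ref{thm:lci} it suffices to show that $(X\times X,\cI)$ is lc near each point $(x,x)$. Choose $\varphi\in\mathfrak m_x$ such that $S=\{\varphi=0\}$ is smooth or Du Val at $x$. Let $D$ be the divisor of $p_1^*\varphi-p_2^*\varphi$. Then $S\times S$ is a Cartier divisor on $D$ with rational singularities. So $D$ has rational Gorenstein singularities near $(x,x)$ \cite{Elk}. By inversion of adjunction \cite[Theorem 5.50]{KM}, $(X\times X,D)$ is lc there. The equation of $D$ lies in $\cI$, so $(X\times X,\cI)$ is lc there too.

(4) This is Corollary \ref{cor:hyp}.
\end{proof}

\subsection{Examples of non Du Bois secant varieties}

\begin{proposition}\label{prop:cones}
Let $X\subset\PP^N$ be the cone over a smooth complete intersection of type $(d_1,\dots,d_c)$ in $\PP^{N-1}$, with $n=N-c\ge2$. Put $b=N-\sum d_i$. Then $\Sigma(X,L)$ is DB if and only if $2b\ge n-2$.
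\end{proposition}

\begin{proof}
We apply Theorem \ref{intro:lci}. Let $Z$ be the square of the affine cone. The blow-up of its vertex is a line bundle over the projectivization $Z_0$ of $Z$. The zero section $G$ has $a_Z(G)=2b$ and $\ord_G\cI=1$. So the condition is necessary.

Suppose it holds. Then $b\ge0$, so $X$ and $X\times X$ are lc. Away from the vertex, $\Delta$ is a smooth subvariety of codimension $n$ in the smooth locus. Hence $(X\times X,\cI^{n-2})$ is lc away from the vertex, and so is the induced pair on $Z_0$. The crepant pull-back of $(Z,\cI^{n-2})$ to the line bundle is the pull-back of this pair plus $(1-2b+n-2)G$. The coefficient of $G$ is at most $1$, so the pair is lc.
\end{proof}

\begin{example}
Take a hypersurface of degree $d\ge4$ and $n=2d-5$ in Proposition \ref{prop:cones}. Then $b=d-4\geq 0$, so $X$ is DB. But $2b=n-3$, so $\Sigma$ is not DB. The minimal exponent of $X$ is $(n+1)/d=2-4/d$. Thus the constant $2$ in Theorem \ref{intro:classes}(4) is optimal. For $d\ge6$ the variety $X$ is even terminal.
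\end{example}

\begin{example}
Let $X$ be a projective threefold whose only singular point is
\[
z_0^3+z_1^4+z_2^4+z_3^4=0.
\]
For the weights $(4,3,3,3)$ the generator of $\omega_X$ has degree $13-12=1$, so the singularity is canonical. The divisor $G$ over $X\times X$ given by the total weighted degree has $a_{X\times X}(G)=2$ and $\ord_G\cI=3$. Hence $(X\times X,\cI)$ is not lc, and $\Sigma$ is not DB.
\end{example}

By Remark \ref{rem:onlyif}, in these two examples $\Sigma$ fails to be DB for every $3$-very ample $L$. The last example is not lci.

\begin{example}
Let $C\subset\PP^4$ be a smooth curve of genus $2$ embedded by a complete linear system of degree $6$. Let $X$ be the projective cone over $C$, and $U=\Spec R$ the affine cone. The curve is projectively normal and $H^1(\cO_C(k))=0$ for $k\ge1$. So $X$ is normal, and it is DB by (D2) applied to the blow-up of the vertex.

Grade the ring of $T(U)$ by the degree in $R\otimes R$ minus the degree in $u$. The part of degree zero is a direct summand. It is generated by the elements $u(f(x)-f(y))$ with $f\in R_1$, so it is the homogeneous coordinate ring of the secant variety of $C\subset\PP^4$. This secant variety is a hypersurface of degree $\binom52-2=8$. Its affine cone in $\Aff^5$ has a point of multiplicity $8>5$, so it is not DB by (D5). By (D1), $T(X)$ is not DB. By Theorem \ref{thm:DB}, neither is $\Sigma(X,L)$.
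\end{example}

\section{On normality and rational singularities}

\begin{theorem}\label{thm:rational}
Under Assumption \ref{assumption}, $\Sigma$ is normal if and only if $T(X)$ is normal. It has rational singularities if and only if $T(X)$ has rational singularities and $H^i(X,\cO_X)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
We may again replace $T(X)$ by $\Sigma'$. Push forward the sequence $0\to\cI_\Phi\to\cO_{\Sigma'}\to\cO_\Phi\to0$. By Proposition \ref{prop:direct} we get
\begin{equation}\label{eq:Rt}
t_*\cO_{\Sigma'}=\cO_\Sigma,\qquad R^it_*\cO_{\Sigma'}=H^i(X,\cO_X)\otimes\cO_X\quad\text{for } i>0.
\end{equation}
Both ``if'' statements follow.

Conversely, suppose that $\Sigma$ is normal, respectively has rational singularities. Let $\mu:\widetilde\Sigma\to\Sigma'$ be the normalization, respectively a resolution. Let $\cC$ be the cone of $\cO_{\Sigma'}\to R\mu_*\cO_{\widetilde\Sigma}$. By Lemma \ref{lem:locus} and the smooth case in \S\ref{sec:geometry}, $\cC$ is supported on the points $\iota(x,x)$ with $x$ singular. On this set $t$ is finite. So $R^it_*\cC=t_*\mathcal H^i(\cC)$, and this sheaf is supported on the singular locus of $X$.

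The map $R^it_*\cO_{\Sigma'}\to R^i(t\mu)_*\cO_{\widetilde\Sigma}$ is onto for $i=0$ in the first case, and for all $i\ge0$ in the second. For these $i$, the sheaf $t_*\mathcal H^i(\cC)$ embeds in $R^{i+1}t_*\cO_{\Sigma'}$. By \eqref{eq:Rt} the latter is a free $\cO_X$-module, so it has no nonzero subsheaf with nowhere dense support in $X$. Hence $\cC=0$ in both cases. Thus $\Sigma'$ is normal, respectively has rational singularities. In the second case $R^it_*\cO_{\Sigma'}=0$ for $i>0$, and \eqref{eq:Rt} gives $H^i(X,\cO_X)=0$.
\end{proof}

Combining this with Theorem \ref{thm:lci}, we obtain the following.

\begin{corollary}
Under Assumption \ref{assumption}, let $X$ be lci. Then $\Sigma$ has rational singularities if and only if $(X\times X,\cI^{\max\{n-2,0\}})$ is klt and $H^i(X,\cO_X)=0$ for all $i>0$.\qed
\end{corollary}

\end{document}
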